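# Critical density for Bose-Einstein condensation of polaritons: exact solution of the reservoir kinetics and a unitarity limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve in closed form the rate equations for polaritons fed by exciton-polariton scattering from a non-resonantly pumped reservoir. Reservoir heating is included, and the two-exciton amplitude is summed to all orders. In the limit of small photon mass the steady state is unique. For a cold lattice, emission starts on a ring that closes onto the ground state at a critical density independent of lattice temperature, phonon cooling and exciton lifetime. This density and the optimal detuning are given explicitly. We then drop the assumption of a thermal reservoir and prove a sharp bound on the gain for every isotropic, non-increasing exciton distribution. Together with two-dimensional unitarity, it sets a minimum density for condensation by binary collisions that no interaction strength can lower. For a CdTe microcavity with a 1 ps photon lifetime, our formula with the Born amplitude reproduces the published numerical value, $7\times10^{10}\,{\rm cm^{-2}}$. That value lies below the unitarity limit, $1.0\times10^{11}\,{\rm cm^{-2}}$.

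## I. Introduction

Microcavity polaritons are so light that they can become quantum degenerate at modest densities [1]. Under non-resonant excitation, however, they must be supplied faster than they escape, and acoustic phonons are too slow for this [2]. Collisions between two excitons provide a faster route [3]. Porras, Ciuti, Baumberg and Tejedor [4] reduced this exciton-polariton (X-P) scattering to rate equations for the polariton modes and for the density and temperature of a reservoir. Numerical integration gave a ring of emission that shrinks with pump power, as observed [5], and then Bose-Einstein condensation (BEC) at about one tenth of the CdTe saturation density. Condensation was later observed in CdTe [6]. Measurements of the threshold against detuning and temperature revealed a kinetic and a thermodynamic regime [7,8], and X-P rate equations are still used to fit experiments [9].

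Theory has since advanced in three directions. Boltzmann simulations give phase diagrams for particular samples [7,8,10], with exciton collisions treated in the Born approximation. Analytical kinetic theories have also been found. Vorberg *et al.* [11] classified the modes that condense when the rates are given and the temperature is fixed, and Shishkov *et al.* [12] obtained the density matrix for fast thermalization. Neither follows the heating of the reservoir. Finally, the polariton interaction constants have been calculated beyond the Born approximation [13–15], which can overestimate them considerably, and the unitarity of exciton scattering has been discussed in Ref. [16]. To our knowledge, these works give neither a formula for the critical density of a self-heating reservoir nor a limit on how low X-P scattering can make it.

In this paper we obtain both. Equation (18) gives the critical density for a thermal reservoir, for arbitrary cavity parameters and interaction strength. Equation (22) is a lower bound that holds without thermal equilibrium and at any degeneracy. Both are derived from the Boltzmann equation for binary collisions, which is our starting assumption.

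Section II sets up the rate equations. Section III solves them as a function of temperature and pump power. Section IV treats condensation, and Sec. V contains the conclusions. Derivations are collected in the Appendices.

## II. Rate equations beyond the Born approximation

### A. Exciton-polariton scattering from an arbitrary reservoir

We follow Ref. [4] in considering a homogeneous system of area $S$ with one spin species. We set $k_B=1$ and write $\rho=m_x/\hbar^2$, where $m_x$ is the exciton mass. The reservoir has isotropic occupation $f(\epsilon)$ and density $n=(\rho/2\pi)\int_0^\infty f\,d\epsilon$.

A lower polariton mode $k$ lies at a depth $E_k>0$ below the exciton edge, and the ground state has the largest depth, $E_0$. Polariton momenta are neglected against exciton momenta. The loss rate and the Hopfield coefficients obey

$$\Gamma_k=\frac{C_k^2}{\tau_c},\qquad \frac{C_k^2}{X_k^2}=\frac{4E_k^2}{\Omega^2},\tag{1}$$

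where $\Omega$ is the polariton splitting and $\tau_c$ the photon lifetime. Mean-field shifts are not included. We use a contact interaction between excitons and omit the saturation vertex, whose relative size is $0.6E_k/E_B$ for a binding energy $E_B$.

In an X-P collision, excitons of energies $\epsilon_1,\epsilon_2$ produce a polariton and an exciton of energy $\epsilon_3=\epsilon_1+\epsilon_2+E_k$. The polariton occupations then satisfy (Appendix A)

$$\frac{dN_k}{dt}=R_k+(G_k-\Gamma_k)N_k,\tag{2}$$

$$\begin{pmatrix}R_k\\ G_k\end{pmatrix}=\frac{X_k^2}{2\pi^2\hbar}\iint\frac{\rho^2|\mathcal T|^2\,d\epsilon_1d\epsilon_2}{\sqrt{\epsilon_1\epsilon_2-E_k^2/4}}\begin{pmatrix}f_1f_2(1+f_3)\\ f_1f_2-f_3(1+f_1+f_2)\end{pmatrix}.\tag{3}$$

Here $f_i=f(\epsilon_i)$, and the integral covers $\epsilon_1\epsilon_2>E_k^2/4$. The amplitude is the two-dimensional T matrix [13] at the relative energy $\epsilon=(\epsilon_1+\epsilon_2-E_k)/2$,

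$$\mathcal T(\epsilon)=\frac{4\pi/\rho}{\ln(E_a/\epsilon)+i\pi},\qquad\text{so that}\qquad \rho^2|\mathcal T|^2\le16 .\tag{4}$$

The scale $E_a$ is fixed by the scattering length. The inequality is the unitarity limit, and it survives Bose enhancement of the intermediate states (Appendix A). The Born approximation replaces $\mathcal T$ by $M_{xx}=6E_Ba_B^2$, with $a_B$ the Bohr radius. For the CdTe parameters of Ref. [4] this gives $\rho^2M_{xx}^2=166$, ten times the limit.

### B. Thermalized reservoir and its temperature

For a non-degenerate thermal reservoir, $f=ze^{-\epsilon/T}$ with $z=2\pi n/\rho T$. We define $s=E/T$ and $x=e^{-s}$. The integrals then give

$$\hbar R=\frac{X^2uT}{2\pi}z^2x,\qquad \hbar G=\frac{X^2uT}{2\pi}zx(z-x),\tag{5}$$

$$u(T)=\frac2T\int_0^\infty d\epsilon\,e^{-2\epsilon/T}\rho^2|\mathcal T(\epsilon)|^2 .\tag{6}$$

Thus the Born form of the rates [3,4] survives to all orders. The interaction enters through one number $u\le16$, common to all modes.

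Its logarithmic slope $\eta=d\ln u/d\ln T$ lies between $0$ and $1/\pi$ for $T\le2E_a$ (Appendix A). The contact form has no meaning at higher temperatures, and there we hold $u$ constant. We shall only use that $u$ is bounded and $0\le\eta<1$, so the Born approximation is covered as well.

The reservoir obeys the balance equations of Ref. [4],

$$\begin{aligned}\frac{dn}{dt}&=p-\frac n{\tau_x}-\frac1S\sum_k(R_k+G_kN_k),\\ \frac{d(nT)}{dt}&=pT_L-\frac{nT}{\tau_x}-n\Phi(T)+\frac1S\sum_kE_k(R_k+G_kN_k).\end{aligned}\tag{7}$$

The pump $p$ injects excitons at the lattice temperature $T_L$, and $\tau_x$ is their lifetime. The power $\Phi(T)$ that each exciton loses to phonons may be any smooth non-decreasing function with $\Phi(T_L)=0$.

Let $J=S^{-1}\sum_k\Gamma_kN_k$ and $Q=S^{-1}\sum_kE_k\Gamma_kN_k$. In a steady state, Eqs. (2) and (7) give

$$p=\frac n{\tau_x}+J,\qquad T_LJ+Q=n\Lambda(T),\tag{8}$$

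where $\Lambda(T)=(T-T_L)/\tau_x+\Phi(T)$.

### C. The limit of small photon mass

The transitions are sharp when the polariton branch has a small density of states. The relevant quantity is

$$\xi=\frac1S\Big[1+\sum_{k\ne0}\frac{E_0}{E_0-E_k}\Big].\tag{9}$$

It consists of the number of modes per unit area and of the logarithmic sum that forbids BEC in an infinite plane. Both parts vanish with the photon mass $m_c$. For the $50\,\mu$m system of Ref. [4], $\xi$ is of order $10^9\,{\rm cm^{-2}}$, well below the densities of interest.

We take $\xi\to0$ while the levels $E_k$ become dense in $(0,E_0]$. For a square box this is achieved with $m_c\to0$, $m_cS\to\infty$ and $m_c\ln S\to0$.

## III. Polariton distribution as a function of temperature and pump power

### A. Dependence on temperature

The steady occupations are $N_k=R_k/[\Gamma_k(1-\ell_k)]$, where $\ell=G/\Gamma$ is the ratio of gain to loss. From Eqs. (1) and (5),

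$$\ell(E)=\frac{\Theta T}{2E^2}\,zx(z-x),\qquad \Theta=\frac{u\,\Omega^2\tau_c}{4\pi\hbar}.\tag{10}$$

As in any laser, the mode with the largest $\ell$ reaches threshold first [11]. Differentiation gives

$$\frac{\partial\ell}{\partial E}=\frac{\Theta Tzx(2+s)}{2E^3}\,[\zeta(s)-z],\qquad \zeta(s)=\frac{2(1+s)}{2+s}e^{-s}.\tag{11}$$

The function $\zeta$ decreases strictly from 1 to 0. For $z<1$, therefore, $\ell$ has a single peak on $E>0$, located at $\zeta(s)=z$. Unlike the peak estimate of Ref. [4], this keeps the variation of the Hopfield coefficients along the branch.

At the peak, $z-x=xs/(2+s)$. The height of the peak is then $\Theta F(s)/sT$, where

$$F(s)=\frac{(1+s)e^{-3s}}{(2+s)^2}\tag{12}$$

decreases strictly from $1/4$ to 0. The height equals one at a depth $E_r$ and a density $n_r$ given by

$$\frac{F(s_r)}{s_r}=\frac T{\Theta(T)},\qquad E_r=s_rT=\Theta F(s_r),\qquad n_r=\frac{\rho T}{2\pi}\zeta(s_r).\tag{13}$$

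Since $\eta<1$, $s_r$ decreases with $T$. Since also $\eta\ge0$, $E_r$ and $n_r$ increase strictly, while $E_r/n_r\propto s_r/\zeta(s_r)$ decreases.

The depth $E_r$ grows from 0 to $\Theta(\infty)/4$. It therefore reaches $E_0$ at a unique temperature $T_c$ if and only if $E_0<\Theta(\infty)/4$. Otherwise we set $T_c=\infty$.

Only the modes with $E\le E_0$ exist. The largest $\ell$ among them increases with $n$ once it is positive, and diverges as $z\to1$. It thus equals one at a single density $n_{\rm th}(T)$.

For $T\le T_c$ this density is $n_r(T)$. For $T>T_c$ the peak must lie beyond $E_0$, since otherwise Eq. (13) would give $E_r\le E_0$. In that case $z<\zeta(E_0/T)$ and the threshold condition is $\ell(E_0)=1$. With $x_0=e^{-E_0/T}$,

$$n_{\rm th}(T)=\begin{cases}n_r(T),&T\le T_c,\\[4pt] \dfrac{\rho T}{2\pi}\left[\dfrac{x_0}2+\sqrt{\dfrac{x_0^2}4+\dfrac{2E_0^2}{\Theta Tx_0}}\right],&T>T_c.\end{cases}\tag{14}$$

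The mode at threshold has depth $E_*(T)=\min(E_r,E_0)$.

The second branch also increases with $T$. On it, $z\le\zeta(s)$ implies $x/(z-x)\ge(2+s)/s$, so that

$$\begin{aligned}a&\equiv\frac{\partial\ln\ell}{\partial\ln n}=1+\frac z{z-x}>0,\\ b&\equiv-\frac{\partial\ln\ell}{\partial\ln T}=1-s-\eta+\frac{(1+s)x}{z-x}\ge4+\frac2s-\eta>0.\end{aligned}\tag{15}$$

Hence $d\ln n_{\rm th}/d\ln T=b/a>0$.

### B. Dependence on pump power

If all the emission comes from depth $E_*$, then $Q=E_*J$, and Eq. (8) reduces to $p=P(T)$ with

$$P(T)=n_{\rm th}(T)\left[\frac1{\tau_x}+\frac{\Lambda(T)}{T_L+E_*(T)}\right].\tag{16}$$

The functions $n_{\rm th}$, $\Lambda$ and $n_{\rm th}/(T_L+E_*)$ all increase. So $P$ increases strictly and without bound for $T\ge T_L$.

Appendix B proves that a steady state exists in every finite system, and that in the limit of Sec. II C all steady states converge to the following one.

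- For $p\le P(T_L)$: $T=T_L$, $n=p\tau_x$ and $J=0$.
- For $p>P(T_L)$: $T$ is the unique root of $P(T)=p$, $n=n_{\rm th}(T)$ and $J=p-n/\tau_x$. The whole flux $J$ is emitted from depth $E_*(T)$.

There is thus only one stationary branch. Above threshold the reservoir density is not clamped, but rises along the curve (14) as the reservoir heats. For $T<T_c$ the emission forms a ring, whose angle decreases steadily with pump power.

## IV. Bose-Einstein condensation of polaritons

### A. Critical density and optimal detuning

Let $T_c$ be finite and define $p_c=P(\max(T_L,T_c))$. For $p<p_c$ the occupation $N_0$ stays bounded as $\xi\to0$. For $p>p_c$,

$$\frac{N_0}S\to\frac{n_{\rm th}(T)\Lambda(T)}{\Gamma_0(T_L+E_0)},\qquad \frac1S\sum_{k\ne0}N_k=O(\xi),\tag{17}$$

so the condensate fraction of the polaritons tends to one (Appendix B). The condensate is linearly stable within the rate equations whenever $\Phi\le(E_0+T)\Phi'$, for instance if $\Phi\propto T-T_L$ (Appendix C).

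Setting $E_r=E_0$ in Eq. (13) gives the critical point:

$$\boxed{\;n_c=\frac{m_xE_0}{\pi\hbar^2}\,\frac{(1+s_c)\,e^{-s_c}}{s_c(2+s_c)},\qquad \frac{(1+s_c)\,e^{-3s_c}}{(2+s_c)^2}=\frac{4\pi\hbar E_0}{u\,\Omega^2\tau_c}\;}\tag{18}$$

Here $T_c=E_0/s_c$ and $u=u(T_c)$. This result has four consequences.

1. Every condensed state has $n>n_c$, because $n_{\rm th}$ increases. For $T_L\le T_c$, condensation starts exactly at $n_c$, whatever $T_L$, $\tau_x$ and $\Phi$ are. These quantities only set the pump power needed.

2. For $T_L<T_c$, the density $N_0/S$ jumps at $p_c$ from zero to the value (17), because the ring already carries a finite flux when it closes. This accounts for the abrupt rise found numerically in Ref. [4].

3. The density $n_c$ decreases with $u$, since $s_c$ increases. Inserting $u=16$ therefore gives a lower bound for every contact interaction.

4. For long photon lifetimes, $s_c\simeq\frac13\ln(\Theta/E_0)$ and $n_c\simeq(\rho E_0/\pi)(E_0/\Theta)^{1/3}s_c^{-2/3}$. Up to logarithms, the critical density falls only as $\tau_c^{-1/3}$.

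We can now optimize the photon-exciton detuning $\delta=\Omega^2/4E_0-E_0$ at fixed $T_L$. If $E_0>E_r(T_L)$, the reservoir must first heat up, and condensation starts at $n_r(T_c)>n_r(T_L)$. If $E_0<E_r(T_L)$, it starts on the second branch of Eq. (14), again above $n_r(T_L)$. Since $p\ge n/\tau_x$, with equality at $T=T_L$, both the critical density and the critical pump are smallest at

$$\delta_{\rm opt}=\frac{\Omega^2}{4E_r(T_L)}-E_r(T_L),\qquad n_{\rm opt}=n_r(T_L),\qquad p_{\rm opt}=\frac{n_r(T_L)}{\tau_x}.\tag{19}$$

The optimum moves toward negative detuning as the lattice warms. It separates the kinetic regime from the thermodynamic one. Deep in the latter, Eq. (14) gives $z\to x_0$, which places the reservoir chemical potential at the bottom of the polariton branch.

### B. Lower bound for an arbitrary reservoir

The reservoir need not be thermal, and Eq. (18) can give values of $z$ that are not small. We therefore return to the full collision integral (3).

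Let $f(\epsilon)$ be any non-increasing distribution, and suppose that $\rho^2|\mathcal T|^2\le\bar u$. Appendix D proves that

$$\hbar G_k\le4\kappa\,\bar u\,\frac{X_k^2n^2}{\rho^2E_k},\qquad \kappa=\max_{\theta>0}\frac{\sin^2\theta}{\theta}=0.7246\ldots\tag{20}$$

The constant is optimal. For $\rho^2|\mathcal T|^2=\bar u$, equality holds for a distribution that is flat up to $1.268E_k$ and zero above.

A condensate requires $G_0\ge\Gamma_0$, even if we add to Eq. (2) arbitrary relaxation processes that conserve the number of polaritons. These include polariton-polariton and phonon scattering within the branch. To see this, sum the steady-state equations over $k$, so that the added terms cancel, and use $G_k\le R_k$:

$$\Gamma_0-G_0\le\Big(\max_kR_k\Big)\frac{N_m+\sum_{k\ne0}N_k}{N_0}.\tag{21}$$

Here $N_m$ is the number of modes, and the $R_k$ are uniformly bounded if $f$ is bounded (Appendix D). The right side vanishes when $N_0\gg N_m$ and the condensate fraction tends to one.

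Combining $G_0\ge\Gamma_0$ with Eqs. (1) and (20), and taking $\bar u=16$, we obtain

$$\boxed{\;n\ge n_{\min}=\frac{m_x}{4\sqrt\kappa\,\hbar^2}\sqrt{\frac{\hbar E_0^3}{\Omega^2\tau_c}}\;}\tag{22}$$

with $1/(4\sqrt\kappa)\approx0.294$. The exciton mass is the only material constant left, apart from the polariton parameters. The bound does not depend on the interaction strength, on the degeneracy of the reservoir, or on how it is pumped and cooled.

### C. Application to CdTe

We take the parameters of Ref. [4]: $m_x=0.296\,m_0$, $E_B=25$ meV, $a_B=47$ Å, $\Omega=10$ meV and zero detuning, so that $E_0=5$ meV. The saturation density is $n_{\rm sat}=6.7\times10^{11}\,{\rm cm^{-2}}$. Evaluating Eqs. (18) and (22) gives:

| $\tau_c$ (ps) | $u$ | $s_c$ | $T_c$ (K) | $z$ | $n_c$ (cm$^{-2}$) | $n_{\min}$ (cm$^{-2}$) |
|---|---|---|---|---|---|---|
| 1 | 166 (Born) | 1.47 | 39 | 0.33 | $6.9\times10^{10}$ | not applicable |
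| 1 | 16 | 0.73 | 79 | 0.61 | $2.6\times10^{11}$ | $1.0\times10^{11}$ |
| 10 | 16 | 1.46 | 40 | 0.33 | $7.0\times10^{10}$ | $3.3\times10^{10}$ |
| 100 | 16 | 2.19 | 27 | 0.17 | $2.4\times10^{10}$ | $1.0\times10^{10}$ |

The first row reproduces, without adjustable parameters, the value $0.1\,n_{\rm sat}$ found numerically in Ref. [4]. Two further checks are available at $T_L=10$ K and $\tau_x=100$ ps. Equation (16) places the onset of heating at $p\tau_x=1.3\times10^{10}\,{\rm cm^{-2}}$, where Ref. [4] reports about $10^{10}\,{\rm cm^{-2}}$. At $p\tau_x=5\times10^{10}\,{\rm cm^{-2}}$, neglecting $\Phi$, it gives $n=3.9\times10^{10}\,{\rm cm^{-2}}$, against about $4\times10^{10}\,{\rm cm^{-2}}$.

The Born result, however, lies below $n_{\min}$, so no amplitude obeying Eq. (4) can produce it. With a non-degenerate thermal reservoir the critical density is at least $0.38\,n_{\rm sat}$. The fugacity in that row is large enough for degeneracy to matter, but the last column is free of this limitation. Recovering $0.1\,n_{\rm sat}$ with a non-degenerate thermal reservoir requires a photon lifetime of at least about 10 ps.

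## V. Conclusions

We have shown the following. *(i)* For a thermal reservoir, X-P rates keep their Born form to all orders, with a coupling $u\le16$. *(ii)* For small photon mass, the rate equations with heating have a unique steady state, given by Eqs. (13), (14) and (16). *(iii)* The critical density and the optimal detuning are given by Eqs. (18) and (19). *(iv)* The gain from any isotropic non-increasing reservoir obeys the sharp bound (20), and unitarity turns it into the minimum density (22).

The ring of Ref. [5] and the two regimes of Refs. [7,8] appear here as parts of one solution. Results *(ii)* and *(iii)* neglect relaxation within the polariton branch, which matters in long-lifetime samples. Result *(iv)* allows for it.

All four results concern binary collisions of one exciton species, and they say nothing about phase coherence. Feeding by optical phonons, free carriers or biexcitons is not bounded by Eq. (22). Neither are collisions of three excitons, which need no thermal activation and may be significant near the unitarity limit. A condensate observed below $n_{\min}$ would therefore point to physics outside the standard X-P mechanism.

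## Appendix A: Derivation of the X-P rates

**Amplitude.** A contact interaction of strength $g$ is separable, so its Born series is geometric. For total momentum $\mathbf K$ and energy $W$, the two-polariton amplitude is $(2/S)X_1X_2X_3X_4\mathcal T$, with

$$\frac1{\mathcal T}=\frac1g-\frac1S\sum_{\mathbf q,\alpha,\beta}\frac{|X^\alpha_{\mathbf K/2+\mathbf q}X^\beta_{\mathbf K/2-\mathbf q}|^2}{W-\epsilon^\alpha_{\mathbf K/2+\mathbf q}-\epsilon^\beta_{\mathbf K/2-\mathbf q}+i0},$$

where $\alpha,\beta$ label the branches. The coupling to light alters the summand only in a region of momenta whose area vanishes with $m_c$. As in Ref. [13], we may therefore use bare excitons in the sum.

The sum, with its factor $1/S$, then equals $(\rho/4\pi)[\ln(\epsilon/\epsilon_{\max})-i\pi]$, where $\epsilon=W-\hbar^2K^2/4m_x$ and $\epsilon_{\max}$ is a cutoff. Absorbing $g$ and the cutoff into $E_a$ gives Eq. (4). In an X-P collision $\mathbf K=\mathbf k_3$, so $\epsilon=\epsilon_1+\epsilon_2-\epsilon_3/2=(\epsilon_1+\epsilon_2-E)/2$.

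In the ladder approximation for a degenerate gas, each intermediate pair acquires a factor $1+f+f'\ge1$. Then ${\rm Im}\,\mathcal T^{-1}\ge\rho/4$, and $\rho^2|\mathcal T|^2\le16$ still holds.

The inequality is not peculiar to the contact form. For a potential $V(r)\ge0$ of range $r_0$, the s-wave amplitude is $\mathcal T(q',q)=\int d^2r\,J_0(q'r)V\psi_q$, where $q$ and $q'>q$ are the initial and final relative momenta. Suppose $qr_0\le1.6$. By Sturm comparison with $J_0(qr)$, the wave function $\psi_q$ has no node within the range. Also $|J_0(q'r)|\le J_0(qr)$ there, because $J_0$ decreases up to its first zero and afterwards satisfies $|J_0|<0.41<J_0(1.6)$. Hence $|\mathcal T(q',q)|\le|\mathcal T(q,q)|\le4/\rho$.

**Collision integral.** The golden rule, summed over unordered initial pairs, gives the collision term

$$\frac{4\pi X^2}{\hbar}\int\frac{d^2k_1d^2k_2}{(2\pi)^4}|\mathcal T|^2\,\delta(\epsilon_1+\epsilon_2+E-\epsilon_3)\big[f_1f_2(1+f_3)(1+N)-(1+f_1)(1+f_2)f_3N\big],$$

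with $\mathbf k_3=\mathbf k_1+\mathbf k_2$. The argument of the delta function is $E-2\sqrt{\epsilon_1\epsilon_2}\cos\varphi$. The average of the delta function over $\varphi$ is $[2\pi\sqrt{\epsilon_1\epsilon_2-E^2/4}]^{-1}$, which yields Eq. (3).

For a non-degenerate thermal reservoir the two statistical factors reduce to $f_1f_2$ and $f_1f_2-f_3$. Here $f_1f_2=z^2xe^{-2\epsilon/T}$ and $f_3=f_1f_2\,x/z$. At fixed $\epsilon_1+\epsilon_2=2\epsilon+E$, the integral of the inverse square root over $\epsilon_1$ equals $\pi$. The remaining integral gives Eqs. (5) and (6).

**Slope of $u$.** Put $A=2E_a/T$ and $L=\ln(A/y)$. Then

$$u=\int_0^\infty dy\,e^{-y}\frac{16\pi^2}{L^2+\pi^2},\qquad T\frac{du}{dT}=\int_0^\infty dy\,e^{-y}\frac{32\pi^2L}{(L^2+\pi^2)^2}.$$

Since $2|L|/(L^2+\pi^2)\le1/\pi$, we have $|\eta|\le1/\pi$. In the variable $L$, the weight is $A\exp(-L-Ae^{-L})$. The ratio of the weights at $L>0$ and at $-L$ is $\exp(2A\sinh L-2L)$, which is at least one for $A\ge1$. Hence $\eta\ge0$ for $T\le2E_a$.

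## Appendix B: Steady state and its limit

**Existence.** Fix $T$. The occupation $N_k=(\Gamma_k/R_k+x_k/z-1)^{-1}$ increases with $n$ from zero and diverges when $\ell_k=1$. The first of Eqs. (8) therefore has a unique solution $n(T)$ with all $N_k>0$, and this solution is continuous in $T$.

The function $n\Lambda-T_LJ-Q$ is negative at $T=T_L$. As $T\to\infty$, we have $z\to0$, $G_k<0$ and $R_k\to0$. Then $J,Q\to0$ and $n\to p\tau_x$, so the function becomes positive. Any of its zeros is a steady state.

**Compactness.** Consider steady states at fixed $p>0$ along a sequence with $\xi\to0$. Equation (8) gives $n\le p\tau_x$ and $T>T_L$, so the $R_k$ are uniformly bounded. We use $\Gamma_kN_k=R_k/(1-\ell_k)$ and $N_m/S\le\xi$. Any set of modes on which $1-\ell_k$ stays above a positive constant then contributes $O(\xi)$ to $J$ and $Q$.

If $n\to0$ along a subsequence, then eventually $z<e^{-E_0/T_L}\le x_k$, and all $\ell_k$ are negative. Thus $J\to0$, which contradicts $p=n/\tau_x+J$. So $n$ is bounded away from zero, and the inequality $\Lambda(T)\le p(T_L+E_0)/n$ bounds $T$.

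**Identification of the limit.** Take any limit point $(n,T,J,Q)$. Since $\ell_k<1$ and the levels become dense, the limiting function satisfies $\ell(E)\le1$ on $(0,E_0]$. Hence $n\le n_{\rm th}(T)$ and $z<1$. Along the subsequence, $\ell$ is therefore negative in a fixed neighborhood of $E=0$, and it converges uniformly elsewhere. The flux concentrates on the points where $\ell=1$.

If $n<n_{\rm th}(T)$, there is no such point and $J=Q=0$. Equation (8) gives $T=T_L$ and $n=p\tau_x$, which requires $p<P(T_L)$.

If $n=n_{\rm th}(T)$, the only such point is $E_*(T)$, and $Q=E_*J$. Equation (8) gives $p=P(T)$, which requires $p\ge P(T_L)$.

The two cases exclude each other, and each has one solution. The whole sequence therefore converges to the state of Sec. III B.

**Occupation of the ground state.** For $p<p_c$, the limit has $\ell(E_0)<1$, so $N_0$ is bounded.

For $p>p_c$, the limit has $z<\zeta(E_0/T)$ strictly. By Eq. (11), far enough along the sequence $\partial\ell/\partial E\ge B/E^3$ on $(0,E_0]$, with a fixed $B>0$. Since $\ell_0<1$,

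$$1-\ell_k>\frac B2\left(\frac1{E_k^2}-\frac1{E_0^2}\right)\ge\frac{B\,(E_0-E_k)}{2E_0E_k^2}.$$

With $R_k/\Gamma_k=\Theta Tz^2x_k/2E_k^2$, this gives

$$\frac1S\sum_{k\ne0}N_k\le\frac{\Theta Tz^2}{B}\,\xi .$$

As $\Gamma_k\le1/\tau_c$, the excited modes carry a vanishing flux. Thus $\Gamma_0N_0/S\to J$, which is Eq. (17).

## Appendix C: Stability of the condensate

At $\xi=0$ the spontaneous terms drop out of the equations for the densities $N_k/S$. Perturbations of the excited modes decay at the rates $\Gamma_k-G_k>0$, independently of the other variables. It remains to study $y=N_0/S$, $n$ and $T$.

Let $j=G_0y$, $\gamma=1/\tau_x$ and $\gamma'=\gamma+\Phi'$. For perturbations proportional to $e^{\lambda t}$, Eqs. (2), (7) and (15) give

$$\lambda\,\delta y=J\left(a\frac{\delta n}n-b\frac{\delta T}T\right),\qquad \delta j=(\lambda+\Gamma_0)\,\delta y,$$

$$(\lambda+\gamma)\,\delta n=-\delta j,\qquad n(\lambda+\gamma')\,\delta T=(E_0+T)\,\delta j-\Phi\,\delta n .$$

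A nonzero solution with ${\rm Re}\,\lambda\ge0$ would require

$$\frac{\lambda}{\lambda+\Gamma_0}+\frac Jn\left[\frac{a+b\Phi/(T\Phi')}{\lambda+\gamma}+\frac bT\,\frac{E_0+T-\Phi/\Phi'}{\lambda+\gamma'}\right]=0,$$

where $\Phi/\Phi'$ is read as zero if both vanish. The first term has a non-negative real part. If $\Phi\le(E_0+T)\Phi'$, the bracket has a positive real part, because $a,b>0$. No such solution exists.

## Appendix D: Proof of the bound on the gain

The second term in the statistical factor of $G$ in Eq. (3) is never positive. Hence $\hbar G\le X^2\bar uI/2\pi^2$, where

$$I=\iint\frac{f_1f_2\,d\epsilon_1d\epsilon_2}{\sqrt{\epsilon_1\epsilon_2-E^2/4}} .$$

A non-increasing distribution is a superposition of steps, $f(\epsilon)=\int\mathbf 1_{\epsilon<\alpha}\,d\mu(\alpha)$ with $\mu\ge0$. Its density fixes $\int\alpha\,d\mu=2\pi n/\rho$.

Two steps of widths $\alpha$ and $\beta$ contribute nothing if $\alpha\beta\le E^2/4$. Otherwise, write $\alpha\beta=E^2/(4\cos^2\theta)$ with $0<\theta<\pi/2$. Their contribution is

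$$I_{\alpha\beta}=\int_{E^2/4\beta}^{\alpha}\frac{2\sqrt{\epsilon_1\beta-E^2/4}}{\epsilon_1}\,d\epsilon_1=2E(\tan\theta-\theta)=\frac{8\alpha\beta}E\,h(\theta),$$

with $h(\theta)=\sin\theta\cos\theta-\theta\cos^2\theta$. Since $h'=\sin\theta\,(2\theta\cos\theta-\sin\theta)$, the maximum of $h$ occurs at $\tan\theta_0=2\theta_0$, that is, at $\theta_0=1.1656$. There $h=\sin^2\theta_0/4\theta_0$. The same $\theta_0$ maximizes $\sin^2\theta/\theta$, so $h\le\kappa/4$.

Integrating over both steps gives

$$I\le\frac{2\kappa}E\left(\frac{2\pi n}\rho\right)^2,$$

which proves Eq. (20).

A single step of width $\alpha=E/(2\cos\theta_0)=1.268E$ attains this value of $I$. In every collision $\epsilon_3\ge2\sqrt{\epsilon_1\epsilon_2}+E\ge2E>\alpha$, so $f_3=0$ and the discarded term vanishes. Equality therefore holds in Eq. (20) for a constant amplitude.

Finally, $I_{\alpha\beta}\le2E\tan\theta\le4\sqrt{\alpha\beta}$. The Cauchy-Schwarz inequality then gives $I\le8\pi f(0)\,n/\rho$ for all $E$. Together with $f_3\le f(0)$, this bounds the $R_k$ uniformly, as used in Eq. (21).
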